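\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\X}{\bm{X}}
\newcommand{\Xs}{\bm{X}^{\#}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Empirical projection inequalities in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paouris, Pivovarov and Tatarko proved that rearranging the densities of independent random vectors increases the expected measure of the polar mixed projection body of the convex sets they generate. We extend this from hyperplane projections to projections of every rank and to flags, and from the expectation to all joint moments of positive integer order. This gives an empirical form of the Milman--Yehudayoff inequalities for affine quermassintegrals. For random polytopes in dimension $n\geq3$ we determine the cases of equality. We also show that for each $n\geq 3$ the empirical Petty inequality cannot be upgraded to stochastic dominance.
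\end{abstract}

\section{Introduction}

\subsection{From Petty's inequality to affine quermassintegrals}

The projections of a convex body control its volume, and the strongest statements of this kind are affine invariant. Let $K$ be a convex body in $\R^n$, $n\geq 2$, and let $K^*$ be the centered ball of the same volume. Petty \cite{Petty} proved that polar projection bodies satisfy $|\Pi^\circ(K)|\leq|\Pi^\circ(K^*)|$, and Lutwak \cite{Lut85} extended this to mixed projection bodies. In polar coordinates, Petty's inequality is the case $k=n-1$ of
\begin{equation}\label{eq:MY}
 I_k(K)\leq I_k(K^*),\qquad\text{where}\quad I_k(K)=\int_{G_{n,k}}|P_FK|^{-n}\,dF .
\end{equation}
Up to normalization, $I_k^{-1/n}$ is the $k$-th affine quermassintegral. For symmetric $K$, the case $k=1$ is the Blaschke--Santal\'o inequality. The intermediate cases were conjectured by Lutwak \cite{Lut88} and proved by E.~Milman and Yehudayoff \cite{MY}.

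Empirical versions of such inequalities compare two random sets. Throughout, $f_1,\dots,f_m$ are probability densities on $\R^n$ and $\X=[X_1\cdots X_m]$ has independent columns $X_i\sim f_i$. The matrix $\Xs$ has independent columns whose densities are the symmetric decreasing rearrangements $f_i^*$. A compact convex set $C\subseteq\R^m$ then gives random sets $\X C$ and $\Xs C$. If $C=\conv\{e_1,\dots,e_m\}$ and all $f_i$ are uniform on $K$, these are the random polytopes $[K]_m$ and $[K^*]_m$. The subject goes back to Busemann and Groemer \cite{Groemer} and is surveyed in \cite{PP17}.

Both endpoints of \eqref{eq:MY} have empirical forms. For $k=1$ this is due to Cordero-Erausquin, Fradelizi, Paouris and Pivovarov \cite{CEFPP}. For $k=n-1$, the main theorem of Paouris, Pivovarov and Tatarko \cite{PPT} states that
\begin{equation}\label{eq:PPT}
 \E\,\nu\big(\Pi^\circ(\X C_1,\dots,\X C_{n-1})\big)\leq \E\,\nu\big(\Pi^\circ(\Xs C_1,\dots,\Xs C_{n-1})\big)
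\end{equation}
for radial measures $\nu$ with decreasing density. Mar\'in Sola carried this over to the higher-order projection bodies of \cite{HLPRY} and to random functions \cite{MS1,MS2}. These extensions again compare expectations, and again concern mixed volumes with $n-1$ random entries. For intermediate $k$, the affine quermassintegrals of random polytopes were estimated in \cite{CS}, but we know of no sharp empirical inequality. The recent work on Petty's conjecture for $|\Pi(K)|$ \cite{CFLXX,OAI} is deterministic.

We address three questions left by \eqref{eq:PPT}: whether it holds in all ranks, when it is an equality, and how much it says about distributions beyond their means.

\subsection{Empirical inequalities on Grassmannians and flags}

For $F\in G_{n,k}$, let $v_F(K_1,\dots,K_k)$ be the mixed volume in $F$ of $P_FK_1,\dots,P_FK_k$. We call $\theta:(0,\infty)\to[0,\infty)$ a \emph{profile} if it is concave and non-decreasing. Its values at $0$ and $\infty$ are defined as limits. Set
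\[
 \A_{k,\theta}(K_1,\dots,K_k)=\int_{G_{n,k}}\theta\big(v_F(K_1,\dots,K_k)^{-n}\big)\,dF,
\]
and write $\A_{k,\theta}(K)$ when all entries equal $K$. Our main result is as follows. Both sides are allowed to be infinite.

\begin{theorem}\label{thm:main}
Let $1\leq k\leq n-1$, let $C_1,\dots,C_k\subseteq\R^m$ be compact convex sets, and let $\theta$ be a profile. Then for every power series $\phi$ with non-negative coefficients,
\[
 \E\,\phi\big(\A_{k,\theta}(\X C_1,\dots,\X C_k)\big)\leq\E\,\phi\big(\A_{k,\theta}(\Xs C_1,\dots,\Xs C_k)\big).
\]
\end{theorem}

If $\nu$ is a locally finite measure with decreasing radial density $\rho(|x|)$, polar coordinates give
\[
 \nu\big(\Pi^\circ(K_1,\dots,K_{n-1})\big)=\A_{n-1,\theta}(K_1,\dots,K_{n-1}),\qquad \theta(w)=|B_2^n|\int_0^w\rho(z^{1/n})\,dz .
\]
Thus \eqref{eq:PPT} is the case $k=n-1$, $\phi(x)=x$. Already for $k=n-1$, the theorem adds all higher integer moments and all exponential moments. The concavity of $\theta$ cannot be dropped; see Remark~\ref{rem:sharp}. The profile $\theta(w)=w$ gives the empirical Milman--Yehudayoff inequality.

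\begin{cor}\label{cor:MY}
For every convex body $K$ in $\R^n$, $1\leq k\leq n-1$, and all integers $m,L\geq1$,
\[
 \E\, I_k([K]_m)^L\leq \E\, I_k([K^*]_m)^L .
\]
\end{cor}

Neither side involves an ellipsoid, so \eqref{eq:MY} cannot be applied directly. Conversely, Theorem~\ref{thm:main} yields \eqref{eq:MY} in the limit $m\to\infty$ (\S\ref{sec:limit}).

Several ranks can also be treated at once. Fix $0=k_0<k_1<\dots<k_r<k_{r+1}=n$ and put $a_j=k_{j+1}-k_{j-1}$. Let $\mathbb F$ be the manifold of flags $\cF=(F_1\subset\dots\subset F_r)$ with $\dim F_j=k_j$, equipped with its rotation invariant probability measure. A \emph{flag functional} is a function of an $n\times m$ matrix $\bm x$ of the form
\begin{equation}\label{eq:flagfunctional}
 \A(\bm x)=\int_{\mathbb F}\prod_{j=1}^r\theta_j\big(v_{F_j}(\bm xC_{j1},\dots,\bm xC_{jk_j})^{-a_j}\big)\,d\cF,
\end{equation}
where the $\theta_j$ are profiles, the $C_{ji}\subseteq\R^m$ are compact and convex, and $0\cdot\infty=0$. When $\theta_j(w)=w$ and all $C_{ji}$ equal $C$, this is a negative power of the flag affine quermassintegral of $\bm xC$ introduced by Dann, Paouris and Pivovarov \cite{DPP}.

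\begin{theorem}\label{thm:flag}
Let $\A_1,\dots,\A_L$ be flag functionals, each with its own ranks, profiles and sets. Then
\[
 \E\prod_{l=1}^L\A_l(\X)\leq\E\prod_{l=1}^L\A_l(\Xs).
\]
\end{theorem}

Higher-order projection bodies may be included among the factors (Remark~\ref{rem:Q}), which also extends the empirical inequality of \cite{MS1}.

The proof draws on two sources. From \cite{PPT} we take the combination of Shephard's theorem with the Rogers--Brascamp--Lieb--Luttinger inequality. From the Projection Rolodex of \cite{MY} we take the idea of parametrizing subspaces relative to the direction of symmetrization. We carry out the latter on flag manifolds, where each mixed projection volume becomes a seminorm in the heights of the points and the slope of the flag jointly. Writing integer powers as multiple integrals is a standard device; see \cite{PPS} for related moment inequalities in the dual theory.

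\subsection{Equality, and the failure of stochastic dominance}

Equality cases are not treated in \cite{PPT}. For random polytopes, a fixed number of points is enough to detect ellipsoids.

\begin{theorem}\label{thm:equality}
Let $K$ be a convex body in $\R^n$, $n\geq3$, let $1\leq k\leq n-1$, and let $\theta$ be a strictly increasing profile. Assume that $m\geq n+k+1$, or that $m\geq n+1$ and $\theta$ is bounded. Then
\[
 \E\,\A_{k,\theta}([K]_m)\leq\E\,\A_{k,\theta}([K^*]_m)<\infty,
\]
and equality implies that $K$ is an ellipsoid. If $\theta$ is linear, every ellipsoid gives equality. If $\theta$ is strictly concave, equality holds exactly for balls.
\end{theorem}

For example, when $m\geq2n$ we have $\E|\Pi^\circ([K]_m)|=\E|\Pi^\circ([K^*]_m)|$ if and only if $K$ is an ellipsoid.

The empirical inequalities for volume and for the volume of polar bodies hold at the level of distribution functions \cite{CEFPP,PP17}. It is therefore natural to expect that
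\begin{equation}\label{eq:dom}
 \mathbb P\big(|\Pi^\circ(\X C)|>\lambda\big)\leq\mathbb P\big(|\Pi^\circ(\Xs C)|>\lambda\big)\qquad\text{for all }\lambda>0 .
\end{equation}
In the plane $\Pi(\X C)$ is a rotation of $\X(C-C)$, and \eqref{eq:dom} follows from the result for polar bodies. It fails in every higher dimension, even for identically distributed columns.

\begin{theorem}\label{thm:counter}
Let $n\geq3$, $p>1/(n-1)$ and $b\in\R^n\setminus\{0\}$. Let $\X$ have $n+1$ independent columns uniformly distributed in $B_2^n+b$. There is a polytope $C\subseteq\R^{n+1}$ with non-empty interior such that
\[
 \E\,|\Pi^\circ(\X C)|^{-p}<\E\,|\Pi^\circ(\Xs C)|^{-p}.
\]
In particular, \eqref{eq:dom} is false.
\end{theorem}

So Theorem~\ref{thm:main} does not extend to all increasing functions $\phi$. We do not determine the exact class of admissible $\phi$, nor whether \eqref{eq:dom} holds for the particular model $[K]_m$.

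\section{Preliminaries}

\subsection{Projection bodies}

We refer to \cite{Schneider} for mixed volumes and support functions $h_K$. Compact convex sets are assumed non-empty, and a convex body is one with interior points. We write $|\cdot|$ for Lebesgue measure in the relevant dimension and for the Euclidean norm, and $P_F$ for the orthogonal projection onto $F$. The mixed projection body $\Pi(K_1,\dots,K_{n-1})$ has support function $v_{u^\perp}(K_1,\dots,K_{n-1})$ at $u\in S^{n-1}$. Its polar is $\Pi^\circ(K_1,\dots,K_{n-1})$, and $\Pi(K)=\Pi(K,\dots,K)$.

On convex bodies, the functional
\[
 \Psi(K)=|\Pi^\circ(K)|^{-1/(n-1)}
\]
is continuous, translation invariant and increasing under inclusion. It satisfies $\Psi(gK)=|\det g|\,\Psi(K)$ for $g\in GL_n$. In particular, $\Psi(K)$ is at most a dimensional constant times the volume of any box containing $K$.

\subsection{Linear maps acting on flags}

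For $g\in SL_n$ and $F\in G_{n,k}$, let $\sigma(g,F)$ be the factor by which $g$ multiplies $k$-dimensional volume in $F$. We use the change of variables formula of Furstenberg and Tzkoni \cite{FT}, in the form recorded in \cite[\S2]{DPP}: for Borel $\Theta\geq0$,
\begin{equation}\label{eq:FT}
 \int_{\mathbb F}\Theta(\cF)\,d\cF=\int_{\mathbb F}\Theta(g\cF)\prod_{j=1}^r\sigma(g,F_j)^{-a_j}\,d\cF .
\end{equation}
Taking $r=1$ and $\Theta=1$ gives $\int_{G_{n,k}}\sigma(g,F)^{-n}dF=1$. We also need Grinberg's identity \cite{Grinberg},
\begin{equation}\label{eq:Grinberg}
 |P_F(gK)|=\sigma(g^T,F)\,|P_{g^TF}K| .
\end{equation}
If $1\leq k\leq n-1$ and $\sigma(g,\cdot)\equiv1$ on $G_{n,k}$, then any $k$ singular values of $g$ have product $1$. They are then all equal, so $g$ is orthogonal.

\subsection{Steiner symmetrization}\label{sec:steiner}

For $u\in S^{n-1}$, the Steiner symmetral $S_uf$ of an integrable $f\geq0$ is obtained by rearranging $f$ on each line parallel to $u$. If $f$ is uniform on a convex body $K$, then $S_uf$ is uniform on its Steiner symmetral $S_uK$. Both $S_u$ and $f\mapsto f^*$ are contractions in $L^1$, and $S_uf^*=f^*$.

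If $f$ has compact support, finitely many Steiner symmetrizations bring it arbitrarily close to $f^*$ in $L^1$ \cite{BLL}, \cite[Ch.~14]{Simon}. By contractivity this holds for every integrable $f\geq 0$, and further symmetrizations never increase the distance to $f^*$. Treating $f_1,\dots,f_m$ in turn, we see that one finite sequence of directions brings every $f_i$ as close to $f_i^*$ as we wish.

\section{Convexity and rearrangement on flag manifolds}

\subsection{Shadow systems}

A shadow system in direction $u$ is a family $K_t=\conv\{x_\iota+t\alpha_\iota u\}$, where the points $x_\iota$ and the speeds $\alpha_\iota$ are bounded. Shephard's theorem \cite{Shephard}, \cite[\S10.4]{Schneider} says that the mixed volume of shadow systems with a common direction is convex in $t$. We use it in the following form, which is essentially \cite[\S4]{PPT}.

\begin{lemma}\label{lem:seminorm}
Let $U$ be a $k$-dimensional subspace containing $u\in S^{n-1}$, and let $z_1,\dots,z_m\in U\cap u^\perp$. For $\bm\tau\in\R^m$ put $T(\bm\tau)=[z_1+\tau_1u\ \cdots\ z_m+\tau_mu]$. If $C_1,\dots,C_k\subseteq\R^m$ are compact and convex, then
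$\bm\tau\mapsto v_U(T(\bm\tau)C_1,\dots,T(\bm\tau)C_k)$
is a seminorm on $\R^m$.
\end{lemma}

\begin{proof}
We have $T(\bm\tau+t\bm\tau')c=T(\bm\tau)c+t\ip{\bm\tau'}{c}u$. Along any line in $\R^m$ the $k$ sets are therefore shadow systems in $U$ with direction $u$, which gives convexity. Replacing $\bm\tau$ by $\lambda\bm\tau$ applies to all of them one linear map of determinant $\lambda$. This multiplies the mixed volume by $|\lambda|$.
\end{proof}

\subsection{The rearrangement inequality}

The Rogers--Brascamp--Lieb--Luttinger inequality, in the form used in \cite{Christ,PP17}, states that for an origin-symmetric convex set $A\subseteq\R^m$ and integrable $g_i:\R\to[0,\infty)$,
\[
 \int_A\prod_{i=1}^m g_i(t_i)\,d\bt\leq\int_A\prod_{i=1}^m g_i^*(t_i)\,d\bt .
\]

\begin{lemma}\label{lem:BLL}
Let $G$ be a finite product of non-negative, even, quasi-concave functions on $\R^m\times\R^d$. Then
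\[
 \int_{\R^m}\int_{\R^d}G(\bt,s)\prod_{i=1}^m g_i(t_i)\,ds\,d\bt\leq\int_{\R^m}\int_{\R^d}G(\bt,s)\prod_{i=1}^m g_i^*(t_i)\,ds\,d\bt .
\]
\end{lemma}

\begin{proof}
Apply the layer-cake formula to each factor of $G$. Since intersections of origin-symmetric convex sets are again such sets, we may assume that $G$ is the indicator of one. Now use the inequality above in $\R^{m+d}$, with the additional functions $\mathbf 1_{[-R,R]}(s_j)$, and let $R\to\infty$.
\end{proof}

\subsection{Coordinates adapted to a direction}

Fix $u\in S^{n-1}$. Let $\cH=(H_1\subset\dots\subset H_r)$ be a flag in $u^\perp$ with $\dim H_j=k_j-1$, and let $d\cH$ be the invariant probability measure on such flags. Put $W=u^\perp\cap H_1^\perp$. For $s\in W$ define
\[
 F_j=H_j+\R(u-s),\qquad s_j=s-P_{H_j}s,\qquad \Delta_j=(1+|s_j|^2)^{1/2},
\]
and write $\cF(\cH,s)=(F_1,\dots,F_r)$. This parametrizes the open set $\Omega=\{\cF:F_1\not\subseteq u^\perp\}$, which has full measure. Indeed, $H_j=F_j\cap u^\perp$, and $u-s$ is the unique vector of $F_1\cap H_1^\perp$ with $u$-coordinate $1$.

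\begin{lemma}\label{lem:chart}
There is a constant $c>0$ such that for Borel $\Theta\geq0$,
\[
 \int_{\mathbb F}\Theta\,d\cF=c\int\!\!\int_W\Theta(\cF(\cH,s))\prod_{j=1}^r\Delta_j^{-a_j}\,ds\,d\cH .
\]
\end{lemma}

\begin{proof}
For $w\in u^\perp$, the shear $g_wx=x-\ip{x}{u}w$ sends $\cF(\cH,s)$ to $\cF(\cH,s+P_Ww)$. An orthonormal basis of $H_j$ together with $u-s$ spans a parallelotope of volume $\Delta_j$. Hence
\[
 \sigma(g_w,F_j)=\Delta_j(g_w\cF)/\Delta_j(\cF).
\]
By \eqref{eq:FT}, the measure $\prod_j\Delta_j^{a_j}\,d\cF$ on $\Omega$ is invariant under every $g_w$. It is also invariant under orthogonal maps fixing $u$. These two families generate a copy of the Euclidean motion group of $u^\perp$, which acts transitively on $\Omega$ and preserves $ds\,d\cH$ as well. Invariant Radon measures on a homogeneous space are unique up to a factor, and the formula follows.
\end{proof}

The weights $\Delta_j$ also appear in the projections themselves.

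\begin{lemma}\label{lem:proj}
Fix $\cH$ and $y_1,\dots,y_m\in u^\perp$, and let $\bm x=[y_1+t_1u\ \cdots\ y_m+t_mu]$. Then
\[
 v_{F_j}(\bm xC_{j1},\dots,\bm xC_{jk_j})=\Delta_j^{-1}N_j(\bt,s),
\]
where $N_j$ is a seminorm on $\R^m\times W$. Explicitly, $N_j$ is the mixed volume in $H_j+\R u$ of the images of $C_{j1},\dots,C_{jk_j}$ under the matrix with columns
\begin{equation}\label{eq:columns}
 P_{H_j}y_i+(t_i-\ip{y_i}{s_j})u,\qquad i=1,\dots,m .
\end{equation}
\end{lemma}

\begin{proof}
The space $F_j$ is the orthogonal sum of $H_j$ and $\R(u-s_j)$. So for $y\in u^\perp$,
\[
 P_{F_j}(y+tu)=P_{H_j}y+(t-\ip{y}{s_j})\,\frac{u-s_j}{\Delta_j^{2}} .
\]
The linear map from $H_j+\R u$ to $F_j$ that fixes $H_j$ and sends $u$ to $(u-s_j)/\Delta_j^2$ multiplies volume by $1/\Delta_j$. This proves the identity. The heights in \eqref{eq:columns} are linear in $(\bt,s)$, so $N_j$ is a seminorm by Lemma~\ref{lem:seminorm}.
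\end{proof}

\section{Maximizing the moments of flag functionals}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Fix $u$ and $y_1,\dots,y_m\in u^\perp$, and let $\bm x$ be as in Lemma~\ref{lem:proj}. By Lemmas \ref{lem:chart} and \ref{lem:proj}, the functional \eqref{eq:flagfunctional} equals
\begin{equation}\label{eq:rep}
 \A(\bm x)=c\int\!\!\int_W\prod_{j=1}^r\Delta_j^{-a_j}\,\theta_j\big((\Delta_j/N_j)^{a_j}\big)\,ds\,d\cH .
\end{equation}
Let $\theta'$ denote the right derivative of a profile $\theta$. It is non-negative and non-increasing. For $\Delta\geq 1$ and $N\geq0$,
\begin{equation}\label{eq:mixture}
 \Delta^{-a}\,\theta\big((\Delta/N)^{a}\big)=\theta(0)\,\Delta^{-a}+\int_0^\infty\theta'(z\Delta^a)\,\mathbf 1_{\{N\leq z^{-1/a}\}}\,dz .
\end{equation}
Both $\Delta_j$ and $N_j$ are even convex functions of $(\bt,s)$. Consequently each of
\[
 \Delta_j^{-a_j},\qquad \theta_j'(z\Delta_j^{a_j}),\qquad \mathbf 1_{\{N_j\leq z^{-1/a_j}\}}
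\]
is even and quasi-concave in $(\bt,s)$.

Write \eqref{eq:rep} for each $\A_l$, with its own variables $(\cH^l,s^l)$. Insert \eqref{eq:mixture} and multiply out. Then $\prod_l\A_l(\bm x)$ is a finite sum of integrals, over the flags $\cH^l$ and the levels $z$, of functions
\[
 \bt\mapsto\int_{W^1\times\dots\times W^L}G(\bt,s^1,\dots,s^L)\,ds^1\cdots ds^L ,
\]
with $G$ as in Lemma~\ref{lem:BLL}. Apply that lemma with $g_i(t)=f_i(y_i+tu)$, and integrate over the flags, the levels and $y_1,\dots,y_m$. By Tonelli's theorem,
\begin{equation}\label{eq:steinerstep}
 \E\prod_l\A_l(\X)\leq\E\prod_l\A_l(\X^u),
\end{equation}
where $\X^u$ has independent columns with densities $S_uf_i$.

Suppose first that all profiles are bounded. Then $\prod_l\A_l$ is bounded, so its expectation is continuous in the densities with respect to the $L^1$ norm. Iterating \eqref{eq:steinerstep} along the directions provided by \S\ref{sec:steiner} proves the theorem in this case. In general, replace each profile $\theta$ by the profile $\min(\theta,R)$, let $R\to\infty$, and use monotone convergence on both sides.
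\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
When $r=1$ we have $a_1=n$, so $\bm x\mapsto\A_{k,\theta}(\bm xC_1,\dots,\bm xC_k)$ is a flag functional. Apply Theorem~\ref{thm:flag} to $L$ copies of it, and sum over $L$ against the coefficients of $\phi$.
\end{proof}

\begin{remark}\label{rem:Q}
Let $Q\subseteq\R^d$ be compact and convex, and let $\nu$ be a measure on $n\times d$ matrices $\xi$ with decreasing radial density $\rho$. The functional
\[
 \bm x\mapsto\nu\{\xi: nV(\bm xC_1,\dots,\bm xC_{n-1},\xi Q)\leq1\}
\]
may be used as a factor in Theorem~\ref{thm:flag}. Indeed, let $s\in\R^d$ list the $u$-coordinates of the columns of $\xi$, and fix their components in $u^\perp$. By Lemma~\ref{lem:seminorm} in $\R^{m+d}$ the mixed volume is a seminorm in $(\bt,s)$, while $\rho$ is even and quasi-concave in $s$. Thus \eqref{eq:steinerstep} holds as before. For the last step, approximate $\rho$ from below by bounded, compactly supported, decreasing radial densities. The case of a single factor, equal sets $C_i$ and a convex measure $\nu$ is the empirical inequality of \cite{MS1}.
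\end{remark}

\section{Equality for random polytopes}

As in Groemer's theorem \cite{Groemer}, the aim is to show that midpoints of parallel chords lie in a hyperplane. Here we obtain this from the smallest level sets of the seminorm in Lemma~\ref{lem:proj}.

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Write $J(K)=\E\,\A_{k,\theta}([K]_m)$. Subtracting a constant, we may assume $\theta(0)=0$. Theorem~\ref{thm:main} gives $J(K)\leq J(K^*)$.

\smallskip
\emph{Finiteness.} The law of $Y=|P_F[K^*]_m|$ does not depend on $F$, and $J(K^*)=\E\,\theta(Y^{-n})$. Since $\theta(w)\leq\theta(1)(1+w)$, it suffices to show that $\E Y^{-n}<\infty$ when $m\geq n+k+1$.

The $m$ projected points have a bounded density on $F$. Let $T$ be the simplex spanned by the first $k+1$ of them. If $T$ has maximal volume among the simplices spanned by the projected points, then all barycentric coordinates of the other points lie in $[-1,1]$. Given $T$, this has probability at most $(c_1|T|)^{m-k-1}$. As $Y\geq |T|$,
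\[
 \E Y^{-n}\leq\binom m{k+1}c_1^{m-k-1}\,\E|T|^{m-k-1-n}<\infty .
\]

\emph{Equality on fibers.} Assume $J(K)=J(K^*)$ and fix $u\in S^{n-1}$. By \eqref{eq:steinerstep} and Theorem~\ref{thm:main} we have $J(K)\leq J(S_uK)\leq J(K^*)$, so $J(K)=J(S_uK)$.

Let $D$ be the relative interior of $P_{u^\perp}K$. Over $y\in D$, the chord of $K$ is $\{y+tu:|t-\alpha(y)|\leq\beta(y)\}$, where $\alpha$ and $\beta>0$ are continuous on $D$. For $\bm y=(y_1,\dots,y_m)\in D^m$ put
\[
 \ba=(\alpha(y_i))_{i\leq m},\qquad Q=\prod_{i=1}^m[-\beta(y_i),\beta(y_i)] .
\]
We use the coordinates of \S3.3 with $r=1$ and drop the index $j$. For $\bb\in\{0,\ba\}$ and $\varrho\geq0$, $z,\lambda>0$, let
\begin{align*}
 B_{\bb}(\varrho)&=\{(\bt,s)\in(\bb+Q)\times W: N(\bt,s)\leq\varrho\},\\
 A_{\bb}(z,\lambda)&=B_{\bb}(z^{-1/n})\cap\{\theta'(z\Delta^n)>\lambda\}.
\end{align*}
By \eqref{eq:rep} and \eqref{eq:mixture},
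\[
 J(K)=\frac{c}{|K|^m}\int_{D^m}\int\!\!\int_0^\infty\!\!\int_0^\infty|A_{\ba}(z,\lambda)|\,d\lambda\,dz\,dH\,d\bm y ,
\]
and $J(S_uK)$ is the same integral with $A_0$ in place of $A_{\ba}$. Lemma~\ref{lem:BLL} gives $|A_{\ba}|\leq|A_0|$, and the two integrals are equal and finite. So for almost every $\bm y$ there is an $H$ such that
\begin{equation}\label{eq:fibereq}
 |A_{\ba}(z,\lambda)|=|A_0(z,\lambda)|\quad\text{for almost every }(z,\lambda).
\end{equation}

Call $\bm y$ \emph{exposed} if $y_1,\dots,y_n$ are affinely independent and, for each $i\leq m$, there is an affine function $\ell_i$ on $u^\perp$ with
\[
 \ell_i(y_i)=\beta(y_i),\qquad |\ell_i(y_j)|<\beta(y_j)\quad(j\neq i).
\]
Exposed tuples form an open set. We claim that if $\bm y$ is exposed and \eqref{eq:fibereq} holds, then $\alpha$ agrees with an affine function at $y_1,\dots,y_m$.

The number $N(\bt,s)$ is the volume of the convex hull of the points \eqref{eq:columns}, and the $P_Hy_i$ affinely span $H$. So $N(\bt,s)=0$ exactly when $t_i-\ip{y_i}{s}$ is an affine function of $P_Hy_i$. That is,
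\begin{equation}\label{eq:kernel}
 \ker N=\big\{\big((\ell(y_i))_{i\leq m},\,P_W\nabla\ell\big):\ \ell\text{ affine on }u^\perp\big\}.
\end{equation}
In particular $N(0,\cdot)$ is a norm on $W$, so the convex sets $B_{\bb}(\varrho)$ are compact. Since $\theta'$ is positive and non-increasing, for each $z$ and all small $\lambda$ we have $A_{\bb}(z,\lambda)=B_{\bb}(z^{-1/n})$. Therefore $|B_{\ba}(\varrho)|=|B_0(\varrho)|>0$ for almost every $\varrho>0$. On the other hand,
\[
 \tfrac12B_{\ba}(\varrho)+\tfrac12\big(-B_{\ba}(\varrho)\big)\subseteq B_0(\varrho).
\]
For these $\varrho$, the equality case of the Brunn--Minkowski inequality yields $B_{\ba}(\varrho)=B_0(\varrho)+\zeta_\varrho$ for some vector $\zeta_\varrho$, which lies in $B_{\ba}(\varrho)$ because $0\in B_0(\varrho)$.

Let $\varrho\to0$ along a sequence for which $\zeta_\varrho$ converges to some $\zeta$. Then $\zeta\in\ker N$ and $B_0(0)+\zeta\subseteq B_{\ba}(0)$. Under \eqref{eq:kernel}, $\zeta$ corresponds to an affine function $\ell$, and the functions $\pm\ell_i$ correspond to points of $B_0(0)$. Hence
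\[
 |\ell(y_i)\pm\beta(y_i)-\alpha(y_i)|\leq\beta(y_i)
\]
for both signs. This forces $\ell(y_i)=\alpha(y_i)$ for every $i$ and proves the claim. The interpolant at $y_1,\dots,y_n$ depends continuously on $\bm y$, so the conclusion passes from almost every exposed tuple to all of them.

\smallskip
\emph{The midpoints are coplanar.} Let $x\in D$. As $n\geq3$, we can choose distinct unit vectors $\eta_1,\dots,\eta_m\in u^\perp$ whose first $n$ members are affinely independent. Put
\[
 y_i=x+\varepsilon(\eta_i-\eta_m),\qquad \ell_i(y)=\beta(y_i)+\frac{\beta(x)}{2\varepsilon}\ip{y-y_i}{\eta_i}.
\]
For $j\neq i$, as $\varepsilon\to0$,
\[
 \ell_i(y_j)\to\tfrac12\beta(x)\,(1+\ip{\eta_i}{\eta_j})\in[0,\beta(x)).
\]
So $\bm y$ is exposed for small $\varepsilon$, and $y_m=x$. Since $m>n$, we can move $y_m$ while keeping $y_1,\dots,y_n$ fixed. This shows that $\alpha$ is affine near $x$, and hence on the connected set $D$.

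Thus, for every $u$, the midpoints of the chords of $K$ parallel to $u$ lie in a hyperplane. By the classical characterization \cite[\S10.2]{Schneider}, $K$ is an ellipsoid.

\smallskip
\emph{Ellipsoids.} Let $K$ be a translate of $gK^*$ with $g\in SL_n$. By \eqref{eq:Grinberg},
\[
 J(K)=\E\int_{G_{n,k}}\theta\big(\sigma(g^T,F)^{-n}\,Y^{-n}\big)\,dF ,
\]
where $Y>0$ almost surely and $\sigma(g^T,\cdot)^{-n}$ has mean $1$. For linear $\theta$ this equals $J(K^*)$. For strictly concave $\theta$, Jensen's inequality shows that it equals $J(K^*)$ exactly when $\sigma(g^T,\cdot)\equiv1$, that is, when $g$ is orthogonal.
\end{proof}

\section{A counterexample to stochastic dominance}

Dominance for polar bodies rests on the theorem of Campi and Gronchi \cite{CG} that $|K_t^\circ|^{-1}$ is convex along origin-symmetric shadow systems. For polar projection bodies the analogue is false: the volume can have a strict local minimum.

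\begin{prop}\label{prop:shadow}
Let $n\geq3$. There are a polytope $M\subseteq\R^{n-1}\times\R^2$ with non-empty interior and $\kappa>0$ such that the shadow system $M_t=\{(x,w_1+tw_2):(x,w_1,w_2)\in M\}$ satisfies
\[
 \Psi(M_t)=\Psi(M_0)-\kappa t^2+O(|t|^3)\qquad(t\to0).
\]
\end{prop}

\begin{proof}
For $0<l<h$ consider the pentagon
\[
 R=R(h,l)=\conv\{(\pm1,0),(\pm1,l),(0,h)\},
\]
whose area is $h+l$. The body $\Pi(R)$ is a rotation of $R-R=\conv\{(\pm2,\pm l),(\pm1,\pm h)\}$. The part of $(R-R)^\circ$ in the positive quadrant has vertices
\[
 (0,0),\qquad\Big(\frac12,0\Big),\qquad\Big(\frac{h-l}{2h-l},\frac1{2h-l}\Big),\qquad\Big(0,\frac1h\Big).
\]
Therefore
\[
 |\Pi^\circ(R)|=\frac{3h-2l}{h(2h-l)} .
\]
For $K=[0,1]^{n-2}\times R$, summing over facets gives $h_{\Pi(K)}(\xi',\xi'')=|R|\,\|\xi'\|_1+h_{\Pi(R)}(\xi'')$. Hence
\[
 n!\,|\Pi^\circ(K)|=\int_{\R^n}e^{-h_{\Pi(K)}}=\Big(\frac2{|R|}\Big)^{n-2}\cdot2\,|\Pi^\circ(R)| .
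\]
It follows that, for a constant $c_n>0$,
\[
 \Psi(K)=c_n\,h\,\gamma(l/h),\qquad\gamma(l)=\Big(\frac{(1+l)^{n-2}(2-l)}{3-2l}\Big)^{1/(n-1)} .
\]
The first two derivatives of $(n-1)\log\gamma$ at $0$ are $n-\frac{11}6$ and $\frac{79}{36}-n$. Thus
\[
 (n-1)^2\,\frac{\gamma''(0)}{\gamma(0)}=\Big(n-\frac{11}6\Big)^2+(n-1)\Big(\frac{79}{36}-n\Big)=\frac{42-17n}{36}<0 .
\]
Fix $l_0\in(0,1)$ so small that $\gamma''(l_0)<0$. Put $\mu=-\gamma'(l_0)/\gamma(l_0)$ and
\[
 M=[0,1]^{n-2}\times\conv\{(\pm1,0,0),\ (\pm1,l_0,1+l_0\mu),\ (0,1,\mu)\}.
\]
This polytope has non-empty interior, because $(l_0,1+l_0\mu)$ and $(1,\mu)$ are linearly independent. For small $t$ we have $M_t=[0,1]^{n-2}\times R(h,l_0h+t)$ with $h=1+\mu t$. By the choice of $\mu$,
\[
 c_n^{-1}\Psi(M_t)=h\,\gamma(l_0+t/h)=\gamma(l_0)+\tfrac12\gamma''(l_0)\,t^2+O(|t|^3).\qedhere
\]
\end{proof}

We now reproduce this shadow system inside a nearly flat random set.

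\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $q=p(n-1)>1$, so that $|\Pi^\circ(\cdot)|^{-p}=\Psi^q$. For $\delta,\varepsilon\in(0,1]$, let $C$ be the image of $M$ under the invertible linear map
\[
 (x,w_1,w_2)\mapsto\sum_{i=1}^{n-1}x_i(e_i-e_{n+1})+\delta w_1(e_n-e_{n+1})+\delta\varepsilon w_2\,e_{n+1}.
\]
With $d_i=X_i-X_{n+1}$, we have
\[
 \X C=\Big\{\sum_{i=1}^{n-1}x_id_i+\delta(w_1d_n+\varepsilon w_2X_{n+1}):(x,w_1,w_2)\in M\Big\}.
\]
Let $\tau_1=\det(d_1,\dots,d_n)$ and $\tau_2=\det(d_1,\dots,d_{n-1},X_{n+1})$. Both are bounded, and $\tau_1\neq0$ almost surely. The next two limits are valid for every $b$, including $b=0$.

\smallskip
\emph{The limit $\delta\to0$.} Let $\eta$ be the vector orthogonal to $d_1,\dots,d_{n-1}$ with $\det(d_1,\dots,d_{n-1},\eta)=1$. Put $g_\delta=[d_1\cdots d_{n-1}\ \delta\eta]$, so that $\det g_\delta=\delta$. For each $y\in\R^n$,
\[
 g_\delta^{-1}(\delta y)\to\det(d_1,\dots,d_{n-1},y)\,e_n .
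\]
Hence $g_\delta^{-1}\X C$ converges to the convex body $\{(x,\tau_1w_1+\varepsilon\tau_2w_2):(x,w_1,w_2)\in M\}$, and
\[
 \delta^{-1}\Psi(\X C)\to|\tau_1|\,\Psi(M_{\varepsilon\tau_2/\tau_1})\quad\text{almost surely}.
\]
The set $\X C$ lies in a box with one side $O(\delta)$ and the others $O(1)$, with non-random constants. So $\delta^{-1}\Psi(\X C)$ is uniformly bounded, and
\begin{equation}\label{eq:delta}
 \lim_{\delta\to0}\delta^{-q}\,\E\,\Psi(\X C)^q=\E\,|\tau_1|^q\,\Psi(M_{\varepsilon\tau_2/\tau_1})^q .
\end{equation}

\emph{The limit $\varepsilon\to0$.} Let $\psi(t)=\Psi(M_t)^q-\Psi(M_0)^q$. By Proposition~\ref{prop:shadow}, $\psi(t)/t^2\to-\kappa'$ as $t\to0$, with $\kappa'>0$. Comparison with a box gives $\Psi(M_t)=O(1+|t|)$. So with $\bar q=\max(q,2)$ we have $|\psi(t)|\leq c_2(t^2+|t|^{\bar q})$ for all $t$. Consequently
\[
 \varepsilon^{-2}|\tau_1|^q\,|\psi(\varepsilon\tau_2/\tau_1)|\leq c_2\big(|\tau_1|^{q-2}\tau_2^2+|\tau_1|^{q-\bar q}|\tau_2|^{\bar q}\big).
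\]
Both exponents of $|\tau_1|$ on the right exceed $-1$, and we claim that the right side is integrable. Indeed, $|\tau_1|$ is the product over $i\leq n$ of the distances from $X_i$ to the affine hull of $X_{n+1},X_1,\dots,X_{i-1}$. For $0<\omega<1$, the $(-\omega)$-th moment of the distance from $X_i$ to a proper affine subspace is bounded uniformly in the subspace. Successive conditioning gives $\E|\tau_1|^{-\omega}<\infty$, as claimed. By dominated convergence,
\begin{equation}\label{eq:eps}
 \E\,|\tau_1|^q\,\Psi(M_{\varepsilon\tau_2/\tau_1})^q=\Psi(M_0)^q\,\E|\tau_1|^q-\kappa'\varepsilon^2\,\E\,|\tau_1|^{q-2}\tau_2^2+o(\varepsilon^2).
\end{equation}

\emph{Comparison.} Couple the two matrices by $X_i=X_i^*+b$, where the columns $X_i^*$ of $\Xs$ are uniform in $B_2^n$. The vectors $d_i$ and the determinant $\tau_1$ are the same for both matrices. If $\tau_2^*$ denotes the value of $\tau_2$ for $\Xs$, then
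\[
 \tau_2=\tau_2^*+\chi,\qquad\chi=\det(d_1,\dots,d_{n-1},b).
\]
Replacing $\Xs$ by $-\Xs$ preserves its law and $|\tau_1|$, and reverses the sign of $\tau_2^*\chi$. So $\E\,|\tau_1|^{q-2}\tau_2^*\chi=0$. Now \eqref{eq:delta} and \eqref{eq:eps} give
\[
 \lim_{\varepsilon\to0}\lim_{\delta\to0}\frac{\E\,\Psi(\X C)^q-\E\,\Psi(\Xs C)^q}{\varepsilon^2\delta^q}=-\kappa'\,\E\,|\tau_1|^{q-2}\chi^2 .
\]
This is negative, since $\chi\neq0$ almost surely. Choosing first $\varepsilon$ and then $\delta$ small proves the stated inequality. Finally, $x\mapsto x^{-p}$ is decreasing, so \eqref{eq:dom} would imply the opposite inequality.
\end{proof}

\section{Passing to the deterministic limit}\label{sec:limit}

Let $K_1,\dots,K_k$ be convex bodies and let $[K_1]_m,\dots,[K_k]_m$ be independent. They are images of simplices in orthogonal coordinate subspaces of $\R^{km}$ under a single random matrix, so Theorem~\ref{thm:main} applies to them. Almost surely $[K_i]_m\to K_i$ in the Hausdorff metric. For a bounded profile, continuity of mixed volumes and bounded convergence give
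\begin{equation}\label{eq:limit}
 \A_{k,\theta}(K_1,\dots,K_k)\leq\A_{k,\theta}(K_1^*,\dots,K_k^*).
\end{equation}
Truncation extends this to all profiles. With $\theta(w)=w$ we recover \eqref{eq:MY} when the $K_i$ coincide, and Lutwak's mixed projection inequality when $k=n-1$. We do not claim \eqref{eq:limit} as new: it also follows from \cite{MY} by the Aleksandrov--Fenchel, H\"older and Jensen inequalities.

\begin{remark}\label{rem:sharp}
The same limit shows why profiles are taken to be concave. Suppose that $\theta:(0,\infty)\to[0,\infty)$ is bounded, non-decreasing and $C^2$, and that $\E\,\A_{k,\theta}([K]_m)\leq\E\,\A_{k,\theta}([K^*]_m)$ for all $K$ and $m$. Take $K$ to be an ellipsoid and let $m\to\infty$. By \eqref{eq:Grinberg},
\[
 \int_{G_{n,k}}\theta\big(w\,\sigma(g,F)^{-n}\big)\,dF\leq\theta(w)\qquad(w>0,\ g\in SL_n).
\]
Let $g$ tend to the identity through non-orthogonal matrices. The function $\sigma(g,\cdot)^{-n}$ has mean $1$ and positive variance, and it tends to $1$ uniformly. Taylor's formula then gives $\theta''(w)\leq0$.
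\end{remark}

\end{document}
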